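# SLE($\kappa,\rho$) RESTRICTION FORMULAS AND AN EXIT PROBLEM

Claude

*Autonomous unpublished manuscript*

We give a short proof of Dubédat's restriction formulas for SLE($\kappa,\rho$), and of the loop soup identity between SLE($\kappa,\kappa-4$) and SLE($16/\kappa,8/\kappa-2$) that they imply. The restriction martingale is stopped when the conformal image of one boundary interval becomes very short or very long. A single deterministic inequality then bounds the martingale and identifies its limit.

**1. Introduction.** Lawler, Schramm and Werner [6] introduced the SLE($\kappa,\rho$) processes and computed the probability that SLE($8/3,\rho$) avoids a hull $A$ attached to the positive half-line. The main result of Dubédat [1] (Proposition 1 and Corollary 1 there) extends their formula to two families: the left SLE($\kappa,\rho$) with $\kappa\le 8/3$ and $\rho>-2$, and the right SLE($\kappa,\kappa-4$) with $\kappa\ge6$. For both, the probability of avoiding $A$, together with the loops of a suitable Brownian loop soup that meet $A$, is a power of a conformal derivative. Matching the exponents gives a weak form of the duality between $\kappa$ and $16/\kappa$. Duality itself was later proved by Zhan [11] and Dubédat [2]. For a recent use of SLE($\kappa,\rho$) restriction, see Xie [10].

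The proof in [1] starts from a local martingale $M$ and has three further steps.

- The bound $M\le1$ is checked in four cases, one of which uses a Loewner parametrization of the hull.
- The limit of $M$ when the trace hits $A$ is obtained from Lemma 6.3 of [6], for smooth $A$.
- The limit at infinite time is obtained from Lemma 6.2 of [6], with an additional extremal distance argument when $\kappa\ge6$.

Girsanov's theorem is known to remove the second step. This is done for $\rho=0$ in Lawler's notes [5], and in other geometries in, for example, [3]. The closest earlier argument is that of Werner and Wu ([9], Section 3), for left processes with $\kappa\le4$. They stop the curve at a small distance from $A$, and they quote the first and third steps from [1].

We keep Dubédat's martingale and this use of Girsanov's theorem, but we stop the process differently. Fix a real point between $0$ and $A$. Let $D_t$ be the distance between the images of this point and of the tip, once both the SLE hull and $A$ have been mapped out. We show that, for every Loewner chain under consideration,

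$$|\log M_t-(\text{Schwarzian integral})|\le \frac{\text{const}}{D_t}.$$

So $M$ is bounded until $D$ becomes small, and it is uniformly close to its intended limit when $D$ is large. Under the measure weighted by $M$, the process $D$ is a time change of the usual process $g_t(x)-W_t$, which is unbounded and never vanishes. The restriction formula follows by stopping $D$ when it leaves an interval.

The inequality and the stopping rule are the contribution of this note. They replace all three steps above and treat the two families together. The proof of the formula uses no harmonic measure, excursion or extremal length estimate, no smoothness of $A$, and neither the existence nor the transience of the trace.

Section 2 recalls the processes and Section 3 contains the deterministic estimates. The restriction formulas are proved in Section 4, and Section 5 restates them in terms of the loop soup.

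**2. Loewner chains and SLE($\kappa,\rho$) processes.** We refer to [4] for the basic theory. Let $W$ be a continuous real function with $W_0=0$. For $z\in\overline{\mathbb H}$, solve

$$\partial_tg_t(z)=\frac{2}{g_t(z)-W_t},\qquad g_0(z)=z,$$

until the time $\tau_z$ at which $z$ is swallowed, that is, at which $g_t(z)-W_t$ reaches $0$. The sets $K_t=\{z:\tau_z\le t\}$ are compact, and we put $K_\infty=\bigcup_tK_t$.

Let $\kappa>0$ and $\rho>-2$. The SLE($\kappa,\rho$) started from $(0,0)$ is driven by the solution of

$$dW_t=\sqrt\kappa\,dB_t+\rho\,p_t\,dt,\qquad dO_t=-2p_t\,dt,\qquad p_t=\frac1{W_t-O_t}, \tag{2.1}$$

where $B$ is a standard Brownian motion, $W_0=O_0=0$, and $p$ is locally integrable. One requires $O\le W$ for the left process $\mathrm{SLE}_l(\kappa,\rho)$ and $O\ge W$ for the right process $\mathrm{SLE}_r(\kappa,\rho)$.

By Itô's formula, $(W-O)^2/\kappa$ solves the squared Bessel equation of dimension $1+2(\rho+2)/\kappa$, for which pathwise uniqueness holds ([8], Chapter XI). This process determines $O$ and $W$. Hence a pair that solves (2.1) up to a stopping time agrees until then with the driving pair of an SLE($\kappa,\rho$). It also follows that $W$ has Brownian scaling.

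From now on we are in one of two cases:

- **(L)** $\mathrm{SLE}_l(\kappa,\rho)$ with $0<\kappa\le8/3$ and $\rho>-2$;
- **(R)** $\mathrm{SLE}_r(\kappa,\rho)$ with $\kappa\ge6$ and $\rho=\kappa-4$.

The next lemma is standard (compare Lemma 8.3 of [6]).

LEMMA 1. *Let $x>0$ and $X_t=g_t(x)-W_t$. Almost surely, $X$ never reaches $0$ and is unbounded. In case (R), $X_t\to\infty$.*

PROOF. Before $\tau_x$, the process $Y_t=g_t(x)-O_t$ satisfies $dY=2(p/X)Y\,dt$, so it is positive. In case (R) this says that $X>O-W$. The right-hand side is a multiple of a Bessel process of dimension $3-4/\kappa>2$, so it is positive for $t>0$ and tends to infinity.

In case (L), $Y$ is increasing and

$$d\Big(\log X+\frac\rho2\log Y\Big)=-\frac{\sqrt\kappa}{X}\,dB+\Big(2-\frac\kappa2\Big)\frac{dt}{X^2}.$$

If $\tau_x<\infty$, then $Y=X+W-O$ is bounded on $[0,\tau_x)$, so $\log X+\frac\rho2\log Y\to-\infty$. This is impossible for the sum of a time-changed Brownian motion and a nondecreasing process.

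Finally, if $X\le r$ at all times, then $W_t=g_t(x)-X_t\ge 2t/r-r$. This has probability zero, because the law of $W_t/\sqrt t$ does not depend on $t$. $\square$

**3. Hulls and boundary intervals.** A *hull* is a compact set $H=\overline{H\cap\mathbb H}$ such that $\mathbb H\setminus H$ is a simply connected domain. It is a *+ hull* if $H\cap\mathbb R\subset(0,\infty)$; in that case $H\cup(0,\infty)$ is connected. Let $\phi_H:\mathbb H\setminus H\to\mathbb H$ be the conformal map with $\phi_H(z)=z+o(1)$ at infinity, extended by reflection. We write $Sh=h'''/h'-\frac32(h''/h')^2$ for the Schwarzian derivative.

Fix a + hull $A$ and numbers $0<x<y$ with $A\cap\mathbb R\subset(x,y)$. Consider any Loewner chain that never swallows $x$, and let $\tau=\inf\{t:K_t\cap A\ne\varnothing\}$. For $t<\tau$, put

$$h_t=\phi_{g_t(A)},\qquad x_t=g_t(x),\qquad y_t=g_t(y).$$

A tilde denotes the image under $h_t$, as in $\widetilde W_t=h_t(W_t)$.

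We use the standard formulas for the conformal image of a Loewner chain ([6], Section 5; [4], Section 4.6). The map $h_t$ and its space derivatives are $C^1$ in $t$, and

$$\partial_th_t(z)=\frac{2h_t'(W_t)^2}{h_t(z)-\widetilde W_t}-\frac{2h_t'(z)}{z-W_t}. \tag{3.1}$$

Taylor expansion at $z=W_t$ gives, at that point,

$$\partial_th_t=-3h_t'',\qquad \partial_t\log h_t'=-\frac32\Big(\frac{h_t''}{h_t'}\Big)^2-\frac43Sh_t. \tag{3.2}$$

By (3.1), if $dz_t=2\,dt/(z_t-W_t)$, then

$$d\tilde z_t=\frac{2h_t'(W_t)^2}{\tilde z_t-\widetilde W_t}\,dt. \tag{3.3}$$

Now define

$$X_t=x_t-W_t,\qquad D_t=\tilde x_t-\widetilde W_t,\qquad C=\phi_A(y)-\phi_A(x).$$

The following lemma contains all the geometry that we need. Part (i) is well known [6].

LEMMA 2. *For $t<\tau$:*

(i) *On $(-\infty,x_t]$, the map $h_t$ is concave, $0<h_t'\le1$ and $Sh_t\le0$.*

(ii) $0<D_t\le X_t\le D_t+C$.

(iii) $|g_t(z)-W_t|\ge D_t/4$ *for every $z\in A$.*

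PROOF. The map $f=h_t^{-1}$ sends $\mathbb H$ into $\mathbb H$, and $f(w)=w+o(1)$ at infinity. By reflection it is univalent on $\mathbb C\setminus J$ and real on $\mathbb R\setminus J$, for a compact interval $J\subset(\tilde x_t,\tilde y_t)$. Its Nevanlinna representation is therefore

$$f(w)=w+\int_J\frac{\mu(d\xi)}{\xi-w} \tag{3.4}$$

for a finite positive measure $\mu$.

(i) For $w\le\tilde x_t$, let $m_j=\int(\xi-w)^{-j}\mu(d\xi)\ge0$. Then $f'=1+m_2\ge1$ and $f''=2m_3\ge0$. By Cauchy–Schwarz,

$$(f')^2\,Sf=6\big[(1+m_2)m_4-m_3^2\big]\ge0.$$

The claims follow by inversion, since $(Sh_t)\circ f=-Sf/(f')^2$.

(ii) The first two inequalities follow from (i). By (3.4), $W_t\ge\widetilde W_t$ and $y_t\le\tilde y_t$. Hence

$$X_t\le y_t-W_t\le\tilde y_t-\widetilde W_t=D_t+(\tilde y_t-\tilde x_t).$$

The last term starts at $C$ and decreases, by (3.3).

(iii) The map $f$ is univalent on the disc of center $\widetilde W_t$ and radius $D_t$. It omits $g_t(A)$ there, and $f'(\widetilde W_t)\ge1$. Apply Koebe's quarter theorem. $\square$

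**4. Restriction formulas for SLE($\kappa,\rho$) processes.** We return to cases (L) and (R), where Lemma 1 allows us to use Section 3. Following [1], set

$$a=\frac{6-\kappa}{2\kappa},\qquad b=\frac{\rho(\rho+4-\kappa)}{4\kappa},\qquad c=\frac\rho\kappa,\qquad \lambda_\kappa=\frac{(8-3\kappa)(6-\kappa)}{2\kappa},$$

$$\alpha(\kappa,\rho)=a+b+c=\frac{(\rho+2)(\rho+6-\kappa)}{4\kappa}.$$

In both cases $\lambda_\kappa\ge0$, and in case (R) $b=0$. Also $O_t<x_t$, by the proof of Lemma 1. For $t<\tau$, define

$$U_t=\frac{\widetilde W_t-\widetilde O_t}{W_t-O_t},\qquad I_t=\int_0^t\frac{\lambda_\kappa}{6}Sh_s(W_s)\,ds,\qquad M_t=h_t'(W_t)^a\,h_t'(O_t)^b\,U_t^c\,e^{I_t},$$

with $U_t=h_t'(W_t)$ when $W_t=O_t$. Then $M_0=\phi_A'(0)^{\alpha(\kappa,\rho)}$. By Lemma 2(i), $I$ is nonpositive and nonincreasing.

The slope of $h_t$ between $W_t$ and $x_t$ is $D_t/X_t$. By Lemma 2(i), $h_t'(W_t)$ and $U_t$ therefore lie in $[D_t/X_t,1]$. So does $h_t'(O_t)$ in case (L), and in case (R) this factor is absent. Lemma 2(ii) gives $\log(X_t/D_t)\le C/D_t$. With $k=(|a|+|b|+|c|)\,C$, we obtain

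$$|\log M_t-I_t|\le \frac{k}{D_t}. \tag{4.1}$$

That $M$ is a local martingale is due to Dubédat [1], and to [6] when $\kappa=8/3$ or $\rho=0$. After taking logarithms, the verification amounts to completing a square. Write

$$n_t=\frac{h_t''(W_t)}{h_t'(W_t)},\qquad q_t=\frac{h_t'(W_t)}{\widetilde W_t-\widetilde O_t},\qquad \theta_t=a\,n_t+c\,(q_t-p_t).$$

LEMMA 3. *On $[0,\tau)$, $dM_t=\sqrt\kappa\,\theta_tM_t\,dB_t$.*

PROOF. We use Itô's formula for adapted functions that are $C^1$ in time ([8], Exercise IV.3.12). The difference quotient of $h_t$ is smooth and positive across the diagonal, so the formula applies to $\log U$ even when $W$ meets $O$. Such times form a Lebesgue null set, so we may compute the coefficients assuming $W_t\ne O_t$.

From (3.2) we get

$$d\widetilde W=h'(W)\,(dW-\kappa a\,n\,dt). \tag{4.2}$$

Moreover,

$$\begin{aligned}
d\log h'(W)&=n\,dW-\frac{\kappa a}2n^2\,dt+\Big(\frac\kappa2-\frac43\Big)Sh(W)\,dt,\\
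d\log h'(O)&=-2(q^2-p^2)\,dt,\\
d\log U&=(q-p)\,dW-\kappa a\,nq\,dt+\Big(2-\frac\kappa2\Big)(q^2-p^2)\,dt.
\end{aligned}$$

The first line follows from (3.2) and $(\log h')''(W)=Sh(W)+n^2/2$. The second comes from differentiating (3.1) in $z$. The third is $d\log|\widetilde W-\widetilde O|-d\log|W-O|$, computed from (4.2), (3.3) and (2.1).

The constants satisfy $a(\frac\kappa2-\frac43)=-\lambda_\kappa/6$ and $c(2-\frac\kappa2)-2b=-\kappa c^2/2$. Adding the three lines with weights $a,b,c$ to $dI$ therefore gives

$$d\log M=\theta\,dW-\frac\kappa2\big[(an+cq)^2-(cp)^2\big]dt=\theta\,(dW-\rho p\,dt)-\frac\kappa2\theta^2\,dt.$$

Since $dW-\rho p\,dt=\sqrt\kappa\,dB$, this is the claim. $\square$

PROPOSITION 1. *In cases (L) and (R), for every + hull $A$,*

$$\mathbb E\left(\mathbf 1_{K_\infty\cap A=\varnothing}\,\exp\left(\int_0^\infty\frac{\lambda_\kappa}{6}Sh_s(W_s)\,ds\right)\right)=\phi_A'(0)^{\alpha(\kappa,\rho)}.$$

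*In case (R), the exponent is $\alpha(\kappa,\kappa-4)=1/2-1/\kappa$.*

PROOF. Take $0<\varepsilon<D_0<r$, and let $T$ be the exit time of $D$ from $(\varepsilon,r)$. Then $T<\tau$ almost surely. Indeed, if $\tau<\infty$, then by compactness a point of $A$ is swallowed at time $\tau$, and $D_t\to0$ as $t\uparrow\tau$ by Lemma 2(iii). If $\tau=\infty$, then $D$ is unbounded by Lemmas 1 and 2(ii).

By (4.1), $M\le e^{k/\varepsilon}$ on $[0,T]$. So $d\mathbb Q=(M_T/M_0)\,d\mathbb P$ defines a probability measure. By Lemma 3 and Girsanov's theorem, $d\widehat B=dB-\sqrt\kappa\,\theta\,\mathbf 1_{t\le T}\,dt$ defines a $\mathbb Q$-Brownian motion. Up to time $T$, (4.2) becomes

$$d\widetilde W=\sqrt\kappa\,h'(W)\,d\widehat B+\frac{\rho\,h'(W)^2}{\widetilde W-\widetilde O}\,dt,$$

while $\widetilde O$ and $\tilde x$ obey (3.3).

Translate by $-\phi_A(0)$ and use the clock $\int_0^th_s'(W_s)^2ds$. The pair $(\widetilde W,\widetilde O)$ then solves (2.1), with the same ordering as $(W,O)$, and $\tilde x$ is its Loewner flow started at $D_0$. By the uniqueness recalled in Section 2, $\mathbb Q(D_T=r)$ is the probability that the process $X$ of Lemma 1, started at $D_0$, reaches $r$ before $\varepsilon$. That lemma gives

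$$\mathbb E(M_T\mathbf 1_{D_T=r})=M_0\,\mathbb Q(D_T=r)\longrightarrow M_0\qquad\text{as }\varepsilon\downarrow0.$$

Let $\sigma_r=\inf\{t<\tau:D_t=r\}$, with $\inf\varnothing=\infty$. On $\{D_T=r\}$ we have $T=\sigma_r$. As $\varepsilon\downarrow0$ these events increase to $\{\sigma_r<\infty\}$, since $D$ is continuous and positive on $[0,\tau)$. Thus $\mathbb E(M_{\sigma_r}\mathbf 1_{\sigma_r<\infty})=M_0$, and (4.1) yields

$$e^{-k/r}M_0\le\mathbb E\big(e^{I_{\sigma_r}}\mathbf 1_{\sigma_r<\infty}\big)\le e^{k/r}M_0.$$

Now let $r\to\infty$. If $\tau=\infty$, the times $\sigma_r$ are finite and tend to infinity. If $\tau<\infty$, then $D\le X$ is bounded on $[0,\tau)$, so $\sigma_r=\infty$ for large $r$. Since $e^I\le1$, dominated convergence gives $\mathbb E(e^{I_\infty}\mathbf 1_{\tau=\infty})=M_0$. $\square$

In [1] the avoidance event is written $\{\gamma\cap A=\varnothing\}$, where $\gamma$ is the trace. This is almost surely the same event. Indeed, $\overline{\mathbb H}\setminus K_t$ is the unbounded component of $\overline{\mathbb H}\setminus\gamma_{[0,t]}$, it contains $(0,\infty)$ by Lemma 1, and $A\cup(0,\infty)$ is connected. So we have proved both parts of Proposition 1 of [1], without its smoothness assumption.

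**5. Loop soups and duality.** Let $L$ be a Brownian loop soup in $\mathbb H$ with intensity $\lambda\ge0$. For a + hull $A$, form $A^L$ by adding to $A$ the loops that meet it, filling in the bounded complementary components in $\mathbb H$, and taking the closure. Only finitely many loops above any given diameter meet $A$, so $A^L$ is almost surely a + hull.

We need the identity of Lawler and Werner [7]: for a deterministic Loewner chain with $K_t\cap A=\varnothing$,

$$\mathbb P(K_t\cap A^L=\varnothing)=\exp\left(\int_0^t\frac\lambda6Sh_s(W_s)\,ds\right). \tag{5.1}$$

They work with simple curves. We use the form for Loewner chains, and the normalization of the intensity, that [1] also takes as background.

Apply (5.1) conditionally on the SLE, with an independent soup of intensity $\lambda_\kappa$, and let $t\to\infty$. Proposition 1 becomes

$$\mathbb P(K_\infty\cap A^L=\varnothing)=\phi_A'(0)^{\alpha(\kappa,\rho)}. \tag{5.2}$$

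It remains to replace $K_\infty$ by its right boundary in case (R). This is immediate if one takes for granted that $K_\infty$ is closed. The next lemma makes that assumption unnecessary.

LEMMA 4. *In case (R), almost surely, $\overline{K_\infty}$ is disjoint from $(0,\infty)$ and from every + hull that misses $K_\infty$.*

PROOF. Let $z$ belong to $(0,\infty)$ or to such a hull. By Lemmas 1 and 2, $|g_t(z)-W_t|\to\infty$, while $\operatorname{Im}g_t(z)$ is nonincreasing. So there is $t_0$ such that

$$\operatorname{Re}\big[(g_t(z)-W_t)(\zeta-W_t)\big]>0\qquad\text{for } t\ge t_0,\ |\zeta-g_t(z)|\le1.$$

Loewner's equation gives

$$\partial_t\log|g_t(z')-g_t(z)|=-\operatorname{Re}\frac{2}{(g_t(z)-W_t)(g_t(z')-W_t)}.$$

Hence a point $z'$ with $|g_{t_0}(z')-g_{t_0}(z)|<1$ satisfies the same inequality at all later times, and is never swallowed. These points form a neighborhood of $z$ in $\overline{\mathbb H}$. $\square$

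The *right boundary* $\delta$ of $K_\infty$ is the boundary, relative to $\overline{\mathbb H}$, of the component of $\overline{\mathbb H}\setminus\overline{K_\infty}$ that contains $(0,\infty)$. We can now deduce Corollary 1 of [1].

COROLLARY 1. *Let $\kappa\ge6$ and $\kappa'=16/\kappa$. Let $\delta$ be the right boundary of an $\mathrm{SLE}_r(\kappa,\kappa-4)$, $\gamma'$ the trace of an $\mathrm{SLE}_l(\kappa',(\kappa'-4)/2)$, and $L$ an independent loop soup of intensity $\lambda_\kappa$. For every + hull $A$,*

$$\mathbb P(\delta\cap A^L=\varnothing)=\mathbb P(\gamma'\cap A^L=\varnothing)=\phi_A'(0)^{1/2-1/\kappa}.$$

PROOF. The two processes fall under cases (R) and (L) respectively, and

$$\lambda_\kappa=\tfrac32(\kappa+\kappa')-13=\lambda_{\kappa'},\qquad \alpha(\kappa,\kappa-4)=\frac12-\frac1\kappa=\alpha\Big(\kappa',\frac{\kappa'-4}2\Big).$$

For the first process, the connected set $A^L\cup(0,\infty)$ misses $\delta$ if and only if it misses $\overline{K_\infty}$. By Lemma 4, this happens if and only if $A^L$ misses $K_\infty$. For the second process, $A^L$ misses $\gamma'$ if and only if it misses all the hulls, as noted after Proposition 1. Both equalities now follow from (5.2). $\square$
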